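# A PTAS for Tricolored Non-crossing Euclidean TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given red, green and blue points in the plane, we want three disjoint closed curves of minimum total length, one through each color class. The best known approximation ratio was $5/3+\varepsilon$. We give a polynomial-time approximation scheme. We do not bound the number of times the tours cross a quadtree cell. Instead we show that a near-optimal solution crosses every cell in one of polynomially many patterns.

## 1. Introduction

An instance of 3-ETSP consists of three disjoint nonempty sets $T_0,T_1,T_2\subset\mathbb R^2$ with $n$ terminals in total. A solution consists of pairwise disjoint closed curves $\pi_c\supseteq T_c$, called *tours*. OPT is the infimum of their total length.

**Previous results.** For one color, Arora [1] and Mitchell [7] gave approximation schemes. Dross, Fleszar, Węgrzycki and Zych-Pawlewicz [5] gave one for two colors. The schemes of [1, 5] rely on *patching*, which reduces the number of crossings with a segment to a constant. Spirals appear to make this impossible for three colors [4, 5], and the existence of a PTAS was left open. The best known ratio is $5/3+\varepsilon$, in time $(n/\varepsilon)^{O(1/\varepsilon)}$, due to Baligács, Disser, Feldmann and Zych-Pawlewicz [2]. Bauer and Haunert [3] recently obtained $k+\varepsilon$ for $k$ colors.

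**Theorem 1.** For every $\varepsilon\in(0,1)$, a deterministic algorithm computes a solution to 3-ETSP of length at most $(1+\varepsilon)\mathrm{OPT}$ in time $(n/\varepsilon)^{2^{O(1/\varepsilon)}}$.

The case of four or more colors remains open.

**Outline.** The colors met along a cell boundary form a walk on the integers, in which a spiral is just a long monotone run. Zigzags of this walk can be cancelled (Sections 2 and 3). What remains may still oscillate many times with slowly changing amplitude. We therefore round the heights of all turning points by one global surgery (Sections 4 and 5). Further cancellations then leave polynomially many possible walks (Section 6), and a dynamic program finishes the proof (Section 7).

The shifted quadtree, the portals and the bottom-up charging come from Arora [1]. Lemma 2 extends the patching ideas of [1, 2, 5]. The only result used as a black box is an algorithm of Erickson and Nayyeri [6], stated in Section 7.

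**Conventions.** We prove the ratio $1+O(\varepsilon)$ and assume that $1/\varepsilon\ge16$ is a power of two. Put $\Lambda=2^{1/\varepsilon}$. Constants in $O(\cdot)$ are absolute. The letter $K$ denotes any quantity bounded by $\Lambda^{O(1)}$, not always the same one.

As usual, tours are simple polygons in general position. New curves are drawn arbitrarily close to the arcs they follow, and we suppress the resulting arbitrarily small errors in length.

## 2. Heights and zigzags

Regard the tours as curves on the sphere. A solution is *nested* if one tour separates the other two. Otherwise it is *split*: the tours bound three disjoint discs, and we call the rest of the sphere *white*.

The *word* of an arc lists the colors of its crossings with the tours. A *gap* is the part of the arc between two consecutive crossings.

In a nested solution, give the four regions the *heights* $0,1,2,3$ in order.

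In a split solution, a gap between different colors is white. With its two crossings it forms a *step*. The step goes *up* if the color increases by 1 modulo 3, and *down* otherwise. An arc is *clean* if its word is a single letter or a concatenation of steps.

Given finitely many disjoint clean arcs, we define heights as follows. The white region is a sphere with three holes, and the steps are disjoint arcs joining different holes. Add such arcs until every pair of holes is joined. They cut the white region into quadrilaterals and two hexagons. Choose points $z_1,z_2$ in the two hexagons, and join each to the three discs by thin tails that avoid the clean arcs. The extended discs are bounded by six arcs from $z_1$ to $z_2$, which divide the sphere into six *lunes*.

Identify the universal cover of $S^2\setminus\{z_1,z_2\}$ with the plane so that:

- the six arcs lift to the horizontal lines at half-integer *levels*;
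- the strip between the levels $i\pm\frac12$ has *height* $i$;
- the strip of height $2i$ covers the disc of color $i\bmod 3$.

Deck transformations, which we call *translations*, shift heights by multiples of 6. An up step raises the height by 2. Since the clean arcs avoid the tails, the part of a level line between two crossings projects injectively to a piece of a tour.

A *run* is a maximal monotone part of an arc, and its *length* is its number of crossings. Runs meet at *turning points*, which are *peaks* or *valleys*. In the split case these have even heights. The *range* of an arc is its maximum height minus its minimum height.

A *zigzag* is a factor $u\bar uu$ of a word, where $\bar u$ is the reverse of $u$. Here $u$ is a single letter or a monotone word, the latter made of whole steps in the split case.

**Lemma 2 (cancellation).** If a zigzag $u\bar uu$ occupies a subarc of Euclidean length $d$, its last $2|u|$ crossings can be removed at cost at most $2|u|d$. The tours change only near that subarc, and the solution stays nested or split.

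*Proof.* If $u$ is a single letter, ignore the other tours and give the two sides of this tour heights 0 and 1. Otherwise use the heights above, constructed for this subarc. After reversing the subarc if necessary, it starts at a point $s$ of height $v$, rises to a peak $x$ of height $a$, falls to a valley $y$ of height $v$, and rises to its end $e$ of height $a$.

The region of height $a$ is connected. It therefore contains a path from $x$ to $e$ that otherwise avoids the subarc. Say this path leaves $x$ to the right. The region of height $v$ contains a similar path from $y$ to $s$. The two paths are disjoint, so the second leaves $y$ to the left.

Delete the three runs inside a thin strip around the subarc, and reconnect equal levels as follows:

- on the right, join the first and second runs by nested paths;
- on the left, join the second and third runs by nested paths;
- join the left ends of the first run to the right ends of the third.

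This has the stated cost and leaves only the first $|u|$ crossings. Inside the strip, the left side of $x$ is now connected to $e$, and the right side of $y$ to $s$. With the two paths, this shows that the regions of heights $a$ and $v$ stay connected. In the cover, this argument treats the surgery in one lift of the strip.

Now perform the surgery in all lifts. Heights remain well defined. Suppose a new face has no higher neighbor. Within a strip, every face below height $a$ has a higher neighbor, and different lifts have different values of $a$. So the face meets at most one lift. It is therefore an entire old region, which had no higher neighbor either. The same holds for lower neighbors.

In the cover, a closed level curve would enclose a face with no higher or no lower neighbor. Hence every level is still a single line. On the sphere, the adjacency tree of the faces has only two leaves, so there is one curve per level. In both cases we get three tours, whose sides are unchanged outside the strip. ∎

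A word is *reduced* if it has no zigzag. For a walk of heights, a zigzag is given by a run that is no longer than either of its two neighbors. Cancelling it deletes its two turning points and keeps all other heights. Two such cancellations commute or give the same word, so the reduced form is unique.

In a reduced walk, the run lengths strictly increase and then strictly decrease, except that the two longest may be equal. This has three consequences.

- The range of any factor is the length of its longest run.
- Between consecutive crossings of one level there is exactly one turning point. Otherwise the shortest complete run between them would give a zigzag.
- A reduced word has $O(1)$ letters if the solution is nested or if the word uses only two colors.

Sliding a crossing a distance $d$ along an arc costs at most $2d$. To *sweep* an arc, we slide a cluster of crossings along it, absorbing the crossings it meets and cancelling zigzags inside the cluster. If the cluster never exceeds $B$ crossings, this reduces the word at cost $O(B)$ times the length of the arc.

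## 3. Cells and windows

### Rounding the input

A tour can be made to visit a point at distance $d$ from it at cost $O(d)$. Indeed, a shortest segment from the point to the tour meets only the other two colors. Sweep it, and then push the tour along it, pushing the $O(1)$ remaining strands ahead.

Let $\Delta$ be the largest diameter of a color class. The case $\Delta=0$ is trivial. Inserting terminals one by one gives $2\Delta\le\mathrm{OPT}\le Cn\Delta$ for an absolute constant $C$.

Shrink every difference between consecutive $x$-coordinates to at most $10Cn\Delta$. This is harmless, since no near-optimal tour reaches the middle of a larger gap. Then round each difference up to a multiple of $\varepsilon\Delta/n^2$. Do the same for the $y$-coordinates. The rounding moves each terminal by $O(\varepsilon\Delta/n)$, so it raises OPT by $O(\varepsilon\Delta)$. A coordinatewise piecewise linear 1-Lipschitz homeomorphism undoes the rounding.

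After scaling, the terminals are distinct integer points. Moreover, some $(1+\varepsilon)$-approximate solution has length $W\le L$ and lies in $[0,L]^2$, where $L=\Theta(n^4/\varepsilon)$ is a power of two. Sections 3–6 modify this solution. These modifications are needed only for the analysis.

### The dissection

By averaging, there are $\theta_1,\theta_2\in[\frac14,\frac34]$ such that the *grid lines* $x\in\theta_1+\mathbb Z$ and $y\in\theta_2+\mathbb Z$ have $O(W)$ crossings in total. Apply a small perturbation and a coordinatewise homeomorphism fixing $\mathbb Z^2$. At cost $O(\varepsilon W)$, this makes $\theta_1,\theta_2$ multiples of $\varepsilon$, and makes the tours cross the strips of width $\varepsilon$ around the grid lines perpendicularly, avoiding the intersections of these strips.

Take the full quadtree, down to unit squares, of the square of side $2L$ with lower left corner $(\theta_1-a_1,\theta_2-a_2)$. Here $a_1,a_2$ are independent and uniform in $\{1,\dots,L\}$.

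Move the sides of each square of depth $i$ inward by $i\varepsilon/(10\log_2 L)$, and call the resulting squares *cells*. Their boundaries are **pairwise disjoint**. Thus a modification near one boundary does not change the word of another. For a cell $Q$, let $\ell_Q$ be its side length before shrinking, and let $V_Q$ be the number of crossings on $\partial Q$.

### Initial reduction

Divide each side of each cell into $1/\varepsilon$ dyadic intervals. Reduce each interval $J$ by recursively reducing its halves and then cancelling zigzags by a fixed rule.

Let $r(J)$ be the number of letters removed in this last stage. It depends only on the original word of $J$, and the stage costs at most $r(J)|J|$. Along one grid line, $\sum_J r(J)$ is at most the number of crossings of that line.

Condition on the shift along the line. The line carries sides of cells of size $\ell\le L$ with probability $1/\ell$. So the expected cost charged to $J$ is at most
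$$r(J)|J|\sum_{\ell\ge |J|/\varepsilon}\frac2\ell=O(\varepsilon r(J)),\tag{1}$$
where $\ell$ ranges over powers of two. The total expected cost is $O(\varepsilon W)$. Similarly, in expectation,
$$\sum_Q\ell_QV_Q=O(W\log L).\tag{2}$$

In the nested case we now have $V_Q=O(1/\varepsilon)$, and we skip to Section 6. Assume from now on that the solution is split.

The steps of a reduced interval form one clean segment, and at most two crossings lie outside it. Call this segment, and tiny segments around the other crossings, *windows*. The windows are disjoint, clean and reduced, and each cell has $O(1/\varepsilon)$ of them. Fix one system of heights for all windows.

Let $\Xi$ be the sum, over all windows and levels, of the distance between the first and last crossing of that level in that window. We claim that $\mathbb E\,\Xi=O(\varepsilon W)$.

Give each original crossing of a grid line an *index*: the number of up steps minus the number of down steps up to it. Cancellation preserves the indices of surviving crossings. In a window, each index corresponds to two levels. Let $\xi(J)$ count the indices occurring in both halves of $J$. An interval contributes at most $2\sum_J\xi(J)|J|$ to $\Xi$, the sum being over its dyadic subintervals.

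If $\iota(J)$ counts the indices occurring in $J$, and $J_1,J_2$ are its halves, then $\xi(J)=\iota(J_1)+\iota(J_2)-\iota(J)$. So $\sum_J\xi(J)$ is at most the number of crossings of the line, and the computation (1) proves the claim.

By Markov's inequality, we may fix a shift for which the cost, (2) and the bound on $\Xi$ all hold.

## 4. Pockets and reference heights

We work in the cover. All definitions are invariant under translations, and sums count objects up to translation. Statements about peaks have mirror images for valleys, which we use freely.

The *nodes* are the turning points and the ends of the windows. Every run has a *high* node and a *low* node. Write $h(u)$ for the height of a node $u$.

Let $t$ be a peak, and let $b<h(t)$ be an integer such that both runs at $t$ reach height $b$. Then $(t,b)$ is a *positive pocket*, with *base* $b$ and *size* $\tau=h(t)-b$. Valleys give *negative* pockets. We use the following terms.

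- The *chord* is the part of the window around $t$ spanned by the $\tau$ nearest crossings on each side.
- The *arcs* are the $\tau$ segments of level lines that join these crossings in pairs.
- The *base arc* is the arc at level $b+\frac12$. The *span* $s(t,b)$ is the Euclidean distance between its ends.
- $P(t,b)$ is the closed disc bounded by the chord and the base arc.

Arcs of the same sign on one level are disjoint or nested, with distinct ends. The *parent* of a pocket is the smallest pocket of the same sign whose base arc strictly contains its base arc.

Let $\beta(t,b)$ be the length of the base arc after the base arcs of its children are replaced by their chords. Each piece of a tour contributes to at most one pocket of each sign. Hence
$$\sum s(t,b)\le\Xi,\qquad \sum\beta(t,b)=O(W).\tag{3}$$

Windows do not cross one another. So a run that enters a positive pocket stays inside until its high node.

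Heights on the sphere are defined only modulo 6. To round them consistently, we need the next lemma.

**Lemma 3.** There are integers $\rho(u)$, even for turning points, such that $\hat h(u)=h(u)-\rho(u)$ is invariant under translations and the following hold.

(a) If $u,u'$ are the ends of a run, then $|\rho(u)-\rho(u')|\le18$.

(b) Let a high node $u$ lie in a positive pocket $P(t,b)$. Then $\hat h(u)\le\hat h(t)$. Moreover, some translate $t'$ of $t$ with $h(t')\le h(t)$ satisfies $u\in P(t',b)\subseteq P(t,b)$ and $|\rho(u)-\rho(t')|\le12$.

*Proof.* Cut the six lunes along the windows. For each resulting face $F$, create vertices $F^\uparrow$ and $F^\downarrow$. Draw directed *ascending edges* as follows.

- If $F$ touches the upper boundary of its lune, join $F^\uparrow$ to $G^\uparrow$, where $G$ is the face across the leftmost upper side of $F$.
- Otherwise $F$ is enclosed from above by the gap of a peak. Join $F^\uparrow$ to this peak.
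- Join each peak to $F^\uparrow$, where $F$ is the adjacent face outside its pockets. Join each high end of a window to $F^\uparrow$, where $F$ is the face containing it.

Define *descending edges* symmetrically, using rightmost lower sides. If an ascending and a descending edge cross the same side, draw the ascending one on the left. Around each face, the ascending connections are then consecutive, and so are the descending ones. Hence these edges and the runs form a plane graph.

The ascending and descending graphs are vertex-disjoint and have outdegree one. Deleting one edge from the unique cycle of each component leaves a forest. A simple dual path gives an arc from $z_1$ to $z_2$ that avoids this forest and crosses every other edge at most once.

The lifts of this arc divide the cover into sheets. Let $\rho_0$ be 6 times the index of the sheet, so that $h_0=h-\rho_0$ is invariant under translations. Then $\rho_0$ changes by at most 6 along a run. It also changes by at most 6 along an ascending walk that does not visit two translates of one vertex, since such a walk uses at most one deleted edge.

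An ascending walk never loses height, and it has no cycles in the cover. It crosses windows only at peaks, passing out of their pockets. So if $u\in P(t,b)$, the walk from $u$ stays in $P(t,b)$ until it reaches $t$.

Let $t'$ be the first translate of $t$ on this walk. Up to $t'$, no vertex is repeated up to translation, so $|\rho_0(u)-\rho_0(t')|\le6$. Also $h(t')\le h(t)$ and $P(t',b)\subseteq P(t,b)$. The walk cannot enter $P(t',b)$ from outside, so $u\in P(t',b)$.

For a high node $u$, define $\hat h(u)$ as the minimum of $h_0$ over $u$ and all peaks on its walk. Considering first visits gives $h_0(u)-6\le\hat h(u)\le h_0(u)$. For low nodes, use maxima along descending walks. Then $\rho=h-\hat h$ has all the stated properties. ∎

## 5. Rounding the turning points

We truncate peaks at round heights. The truncated part of the tours may contain terminals, so it must be kept. We surround it with a wall of parallel curves, which in effect lowers it by a multiple of 6, and reconnect it to lower strands of the same colors.

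### 5.1 Choosing the cuts

Choose $e$ uniformly from $\{1/\varepsilon,\dots,2/\varepsilon-1\}$. The *classes* are the numbers $q_i=6\cdot2^e\Lambda^i$ for $i=0,1,\dots$, up to the first that exceeds $L^2$. Choose a uniform even residue $\omega$ modulo the largest class. A *$q$-mark* is an integer congruent to $\omega$ modulo $q$.

The class $q(t)$ of a turning point is the largest class $q$ such that both runs at $t$ have length at least $8q$. If there is none, put $q(t)=0$. The *zone* of $t$ consists of the $2q(t)$ crossings nearest to $t$ on each of its runs.

We select some pockets as *cuts*, at most one for each turning point. A cut is *heavy* or *light*, and its arcs are *cut arcs*. A heavy cut *guards* a crossing $x$ if its base arc is the smallest cut arc of its sign that contains $x$. Arcs include their ends.

A peak $t$ with $q(t)>0$ makes a *request* by the following rules. Valleys use the mirror rules.

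1. If some crossing in its zone is guarded by a negative cut, take one nearest to $t$, and let $b$ be the base of its guard. Request the light cut $(t,b)$. If $b=h(t)$, request nothing.
2. Otherwise, if $\hat h(t)$ is within 200 of a $q(t)$-mark, request nothing.
3. Otherwise let $\mu$ be the largest $q(t)$-mark below $\hat h(t)$. Request the heavy cut with base $\rho(t)+\mu+100$. This cut has *class* $q(t)$ and *mark* $\mu$.

Process all pockets by decreasing size, breaking ties by decreasing length of the base arc. Parents then precede their children. Skip $(t,b)$ if $t$ already has a cut. Otherwise grant the request of $t$ if it is for $(t,b)$. Failing that, if the parent of $(t,b)$ is a heavy cut, make $(t,b)$ a heavy cut that *inherits* the parent's class and mark.

This is well defined. A request of $t$ has size less than $2q(t)$. It depends only on cuts of the opposite sign with an arc through the zone. These contain the rest of the run, so they have size at least $6q(t)$.

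**Lemma 4.** Let $(t,b)$ be a positive heavy cut of class $q$ and mark $\mu$.

(a) Its size is less than $q$, and
$$|b-\rho(t)-\mu-100|\le12,\qquad \hat h(t)<\mu+q-200.$$

(b) The base arc of each of its children is a cut arc.

(c) Suppose it guards $x$, and let $u$ be the high node of the run of $x$. Then $u\in P(t,b)$ and $|\rho(u)-\rho(t)|\le12$. If $x$ is not on its chord, then the window, followed from $x$ into $P(t,b)$, stays there until it ends. The same bound holds for all high nodes of this end piece.

*Proof.* If $t'$ is a strictly lower translate of $t$, it is cut at a lower base. So if $(t',b)$ is a pocket, its base arc is a cut arc, but it is not itself a cut.

(a) Follow parents up to a requested heavy cut $(t^\circ,b)$. All pockets on this chain are cuts. Apply Lemma 3(b) to $t\in P(t^\circ,b)$. The translate it gives lies on the chain, so it is $t^\circ$. The claims follow from rule 3.

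(b) A child inherits a cut unless its peak is cut at the same or a lower base.

(c) Suppose $x$ is not on the chord and the window returns to the level of $x$. Then $x$ is an end of a smaller base arc, which contradicts (b). Now apply Lemma 3(b) to any of the nodes in question. The window from that node to $x$ cannot leave $P(t',b)$, so $x$ lies on its base arc. Since $(t,b)$ guards $x$, we get $t'=t$. ∎

By (b), the only pocket of a given sign that can guard $x$ is the smallest one whose base arc contains $x$. This candidate does not depend on the random choices.

**Lemma 5.** (a) No crossing on the chord of a cut is guarded by a cut of the opposite sign.

(b) Any two cut arcs are disjoint or nested, with distinct ends.

*Proof.* (a) For light cuts this follows from rule 1.

Let $(t,b)$ be a positive heavy cut of class $q$ and mark $\mu$. Suppose a crossing on its chord is guarded by a negative cut $(t',b')$ of class $q'$. By Lemmas 3(a) and 4(c),
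$$|\rho(t)-\rho(t')|\le30,\qquad h(t')\le b<b'\le h(t).$$
If $q'\ge q$, then $b'-\rho(t)$ lies between 58 and 142 below a $q$-mark, by Lemma 4(a) for $t'$. But Lemma 4(a) for $t$ puts it in $[\mu+88,\mu+q-200)$. This is a contradiction. If $q'<q$, apply the mirror argument to $b-\rho(t')$.

(b) We need only consider a positive cut $(t,b)$ and a negative cut $(t',b')$. Say they *conflict* if they have arcs on one level, each containing an end of the other. Then a run of each ends in the pocket of the other. In particular $b'\le h(t)$.

Two light cuts cannot conflict. If their sizes are $\tau$ and $\tau'$, these two runs have length at most $\tau+\tau'$. But they have lengths at least $4\tau$ and $4\tau'$ respectively.

Suppose $(t',b')$ is heavy. Following the two runs upward, we see that the cuts also conflict at level $b'-\frac12$. Let $\alpha$ be the arc of $t$ on this level, and let $x$ be an end of $\alpha$ on the base arc of $t'$.

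By (a), the smallest negative cut arc containing $x$ is not the base arc of a heavy cut. So it lies strictly inside the base arc of $t'$. It cannot contain $\alpha$, because $\alpha$ contains an end of that base arc. Hence its cut also conflicts with $(t,b)$, and this cut is light or has a base higher than $b'$.

Repeating, we reach a light negative cut that conflicts with $(t,b)$. The mirror argument then makes the positive cut light as well, a contradiction. ∎

Let $H(t)$ be the base of the cut at $t$, or $h(t)$ if there is no cut.

**Lemma 6.** If $q(t)>0$, then $H(t)-\rho(t)$ is within 200 of a $q(t)$-mark.

*Proof.* Let $t$ be a peak. Suppose rule 1 applies. By Lemma 5(a), no larger cut is made at $t$, so $H(t)$ is the base of the guard. The guard has size at least $6q(t)$, hence class larger than $q(t)$. Lemmas 3(a) and 4 give the claim.

Otherwise the claim is immediate unless $t$ inherits a cut of class $q<q(t)$, with mark $\mu$ say. Then
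$$\mu+88\le H(t)-\rho(t)\le\mu+112,\qquad \mu+88<\hat h(t)<\mu+q-200.$$
It suffices to show that $\mu$ is a $q(t)$-mark. Every $q(t)$-mark is a $q$-mark. Under rule 2, the nearby $q(t)$-mark can therefore only be $\mu$. Under rule 3, the requested mark $\mu'$ satisfies $\mu'\le\mu$. The inherited cut came first, so $\mu+88<\mu'+100$. Hence $\mu'=\mu$. ∎

### 5.2 The surgery

For a pocket of size $\tau$, let $\sigma$ be the least number $6\cdot2^i\ge\tau$ with $i\ge0$. We describe the surgery for positive cuts.

**Detach.** For every cut, break the tours at the ends of its arcs. On the side of the chord facing away from the pocket, join the loose ends of equal level by $\tau$ nested paths.

By Lemma 5(b), this leaves three simple closed *main curves*. Each cut also leaves free paths $a_1,\dots,a_\tau$, namely its arcs with the nested cut arcs shortcut. Here $a_1$ comes from the base arc.

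For a heavy cut, a maximal cut arc strictly inside the base arc has the same sign, since otherwise its ends would violate Lemma 5(a). By Lemma 4(b), the shortcuts in $a_1$ are therefore exactly those at the children. Thus $a_1$ has length $\beta(t,b)$, and it meets windows only at crossings that the cut guards.

**Close up.** For a light cut, close each $a_i$ along the pocket side of the chord.

For a heavy cut, draw a *wall* of $\sigma$ parallel copies $w_1,\dots,w_\sigma$ of $a_1$. They lie on the side of $a_1$ facing away from the pocket, with $w_1$ nearest. Along the pocket side of the chord, join $w_i$ to $a_i$ at both ends for $i\le\tau$, and close $w_i$ on itself for $i>\tau$. These connections do not cross, so we obtain $\sigma$ nested loops.

Give loop $i$ the color of level $b+i-\frac12$, which is the color of $a_i$ when $i\le\tau$. Since $6\mid\sigma$, the wall shows the colors of the levels $b-\frac12,b-\frac32,\dots$ when read from outside. It looks like a descent from height $b$.

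**Reconnect.** Suppose an arc crosses $2m$ strands whose colors form a palindrome. A *band* along this arc breaks these strands and, on each side of the arc, joins the $i$-th loose end to the $(2m+1-i)$-th. It costs at most $2m$ times the length of the arc. Each such reconnection between two different closed curves merges them.

Treat the cuts in the order in which they were chosen. There are three cases.

*(i) A heavy cut with $\tau\le q(t)$.* The next $\sigma\le q(t)$ crossings beyond one end of the chord lie in the zone of $t$. We check that the strands there are intact.

- None is guarded by a negative cut. Otherwise rule 1 would have applied. By Lemma 5(a), its light request would have size at least $\tau$, and so would have been granted first.
- None is guarded by a positive cut, since the only candidates are uncut pockets of $t$.
- None lies on the chord of a cut at the neighboring valley. A heavy cut there would guard a crossing in the zone. A light one stays in the far quarter of the run.

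So these crossings belong to $\sigma$ consecutive strands descending from height $b$. Join the wall to them by a band parallel to the window.

*(ii) A heavy cut with $\tau>q(t)$.* This cut was inherited. The parent's wall has at least $\sigma$ strands and runs along the other side of the chord. Join our loops to its outer $\sigma$ strands by a short band across the window. This creates a descent and an ascent on the window, each of length $\sigma$. We call them a *feed*.

*(iii) A light cut.* The guard from rule 1 has base $b$ and size at least $6q(t)>\tau$. If the guarded crossing is not on the guard's chord, the guard's wall crosses the window next to our chord.

Otherwise the guard's chord covers at least three quarters of the run. So the guard was treated by (ii), and its feed is next to our chord. In both situations the window beyond our chord ascends through at least $\tau$ consecutive strands. Join our loops to these by a band parallel to the window.

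Bands for different cuts do not obstruct one another. Zones are disjoint, and two light cuts that share a feed use its two different halves.

The target strands always come from a main curve or from a cut treated earlier. This is clear in (ii) and (iii). In (i), a positive cut with an arc through a target crossing has a lower base and a peak at least as high as $t$. A negative one has size at least $6q(t)$.

By induction, every loop is merged into a main curve of its color. All terminals are retained, so we obtain a solution. The tails were untouched, so it is still split.

### 5.3 Cost

If $(t,b)$ is cut, then $b-\rho(t)$ is within 142 of a $q$-mark for some class $q>\tau$. Such a class satisfies $q\ge\sigma$. Given $e$, the event for a fixed $q$ has probability $O(1/q)$. Each number $6\cdot2^i$ is a class with probability at most $\varepsilon$. Therefore
$$\mathbb E\big[\sigma\cdot\mathbf 1_{(t,b)\text{ is cut}}\big]=O\Big(\varepsilon\sum_{j\ge0}2^{-j}\Big)=O(\varepsilon).\tag{4}$$

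The part of a band of type (iii) that runs along the guard's chord is charged to the guard. Each guard receives at most two such charges. A positive cut then costs
$$O(\sigma)\big(\beta(t,b)+s(t,b-1)+s(t,b-\sigma)\big),$$
where undefined spans count as zero. For fixed $t$, the map $b\mapsto b-\sigma$ is injective. So by (3) and (4) the expected total cost is $O(\varepsilon W)$.

Each new crossing is charged to a guarded crossing, at most $\sigma$ to each. By (4) and the remark after Lemma 4, an old crossing receives $O(\varepsilon)$ new ones in expectation.

Fix $e$ and $\omega$ such that the cost is $O(\varepsilon W)$ and (2) still holds.

### 5.4 The new words

The word of a window changes in three ways.

**(W1)** Each turning point $t$ is truncated to height $H(t)$. Consider a run between turning points of class at least $q>0$. By Lemmas 3(a) and 6, its new length is within $O(1)$ of a multiple of $q$.

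**(W2)** A feed may be inserted at $t$. Its depth $\sigma$ is at most a constant times the length of the shorter run at $t$. If $q(t)>0$, it is a multiple of $q(t)$.

**(W3)** At a guarded crossing that is not on the guard's chord, the wall inserts a monotone piece of length $\sigma$. We call it a *cliff* and give it the class $q\ge\sigma$ of its guard. If $u$ is either node of the run, the level of the crossing minus $\rho(u)$ is within $O(1)$ of a $q$-mark.

By Lemma 4(c), a cliff of class $q$ cuts off an end piece of the window of range less than $q$. Fix a sign and an end of the window. Each such cliff is at the first crossing of its level. Moreover, that level is within $O(1)$ of $\rho(u_1)$ plus a $q$-mark, where $u_1$ is the first high (or low) node from that end. This gives the following, with ranges measured before the surgery.

**(W4)** A window has $O(1)$ cliffs of each class. A part of range $a$ has $O(1+a/q)$ cliffs of class at least $q$.

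## 6. Polynomially many boundary patterns

The $O(1)$ errors in (W1) can accumulate along a window. The next lemma controls them.

**Lemma 7.** Let a walk of range at most $Kq$ consist of $M$ monotone pieces, each of length within $O(1)$ of a multiple of $q$. Its reduced form has at most $K\sqrt M$ runs, and hence at most $Kq\sqrt M$ letters. It belongs to a list of $2^{K\sqrt M}$ walks that can be generated from $q$ and $M$ in polynomial time per entry.

*Proof.* Let $\|r\|$ be the distance from $r$ to $q\mathbb Z$. The reduced run lengths are signed sums over disjoint sets of pieces, so $\sum\|r\|=O(M)$.

The reduced walk is determined by its first direction and two subsets of $[1,Kq]$, namely its increasing and its decreasing run lengths. Each value of $\|r\|$ is taken by at most $K$ integers in $[1,Kq]$. So each subset has at most $K\sqrt M$ elements. With $x=\exp(-1/\sqrt M)$, the number of possible subsets is at most
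$$x^{-O(M)}\prod_{j\ge0}(1+x^j)^K\le2^{K\sqrt M}.$$
They can be listed by backtracking. ∎

Put $p=K_0\log_2 L$, where $K_0$ is a sufficiently large power of $\Lambda$. The quantities $K$ below do not depend on $K_0$.

**Lemma 8.** Let $Q$ be a cell, and let $V$ be the larger of its crossing numbers before and after Section 5. The tours can be changed near $\partial Q$, at cost $KV\ell_Q/p$ and without increasing the number of crossings, so that:

- the word of $\partial Q$ has at most $p$ letters, or consists of steps forming at most $Kp$ runs;
- it belongs to a list of $2^{Kp}$ words, computable in time $2^{Kp}$.

*Proof.* If $V\le p$, there is nothing to do. This includes the nested case. So let $V>p$. By (2), $\log V=O(\log L)$, so we can afford to specify $K$ heights or run lengths exactly.

First cancel triples of equal letters on $\partial Q$. Only $O(1/\varepsilon)$ letters lie outside the steps of the windows, so this costs $O(\ell_Q/\varepsilon)$. It does not change the sequence of steps. Unless at most two letters remain, the word is now a cyclic concatenation of the steps of the windows and $O(1/\varepsilon)$ further steps.

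Let $q^*$ be the smallest class with $q^*\ge V/p^2$. Split each window using its heights before Section 5. Its *head* is the longest prefix of range at most $8q^*$. Its *tail* is the longest such suffix of the remainder. The rest is its *body*. All turning points and cliffs in a body have class at least $q^*$.

Within each of these three parts, call a complete run *ordinary* if:

- its ends are turning points of the same class $q>0$;
- it is not a longest run of the window;
- it contains no cliff.

A *block* of class $q$ is a maximal sequence of such runs, together with its feeds.

By unimodality, the runs satisfying the first two conditions for a given $q$ form at most two stretches, each of range at most $8\Lambda q$. A cliff in such a stretch has class greater than $q$. By (W4), there are therefore at most $K$ blocks, and at most $K$ other monotone pieces, for each class.

By (W1) and (W2), Lemma 7 applies to any consecutive pieces of a block. If $m_q$ counts the pieces in all blocks of class $q$, then
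$$\sum_q q\,m_q=O(V).\tag{5}$$

*Bodies.* Divide each block of class $q$ into groups of $M_q=\lceil(V/pq)^2\rceil$ pieces, the last possibly smaller. If $M_q>1$, sweep each group. By Lemma 7, the cluster has at most $Kq\sqrt{M_q}\le KV/p$ crossings. The groups occupy disjoint arcs, so the total cost is $KV\ell_Q/p$.

The number of resulting runs, and the logarithm of the number of possible outcomes, are at most
$$K\sum_{q^*\le q\le V}\Big(\frac{m_q}{\sqrt{M_q}}+\sqrt{M_q}\Big)\le K\sum_{q^*\le q\le V}\Big(\frac{pq\,m_q}{V}+\frac V{pq}+1\Big)\le Kp.$$
Here we used (5) and $q^*\ge V/p^2$.

There are $O(\log p)$ classes between $q^*$ and $V$. By (W4), each window has $O(1)$ cliffs of larger class. So the bodies have at most $K\log p$ blocks and other pieces. We encode them as follows.

- The class and the number of pieces of a block take $O(\log p)$ bits.
- A cliff has length $6\cdot2^i$ and takes $O(\log\log V)$ bits.
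- The two end pieces of each body are specified exactly.
- By (W1)–(W3), every other piece has length within $O(1)$ of a multiple of $q^*$. It takes $O(\log p)$ bits.

Thus the bodies have at most $Kp$ runs and $2^{Kp}$ possible forms.

*Heads and tails.* If $q^*=q_0$, these have at most $K$ runs. We specify them exactly and are done. So assume $q^*>q_0$, which gives $q^*\le\Lambda V/p^2$.

Each head or tail has $O(1)$ cliffs of class at least $q^*$. Specify these exactly, and call the parts that remain when they are removed *small parts*. There are $O(1/\varepsilon)$ small parts. By (W2) and (W4), each has range at most some $T=O(q^*)$.

Sweep each small part. Its blocks have class at most $q^*$, and it has at most $K\log V$ other pieces. By Lemma 7, (5) and uniqueness of the reduced form, the cluster has size at most
$$K\sum_{q\le q^*}q\sqrt{V/q}+Kq^*\log V\le K\sqrt{q^*V}+Kq^*\log V\le KV/p.$$
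So the sweeps cost $KV\ell_Q/p$, and they leave at most $KV/p$ letters in the small parts.

*The closed boundary.* While the cyclic word has at least four runs and a shortest one has length at most $T$, cancel that run. Consider the potential $\sum\min(r,T)$ over all run lengths $r$. Initially it is at most $KV/p+KpT\le KV/p$. Cancelling a run of length $r$ lowers it by at least $r$ and costs $O(r\ell_Q)$. So this stage costs $KV\ell_Q/p$.

Afterwards each small part contains at most two turning points, since its range is at most $T$. The final word is determined by:

- the forms and starting heights of the bodies;
- the subset of their at most $Kp$ turning points that survive;
- the heights of $O(1/\varepsilon)$ further turning points, and their places in the cyclic order;
- the net change of height around $\partial Q$.

There are $2^{Kp}$ choices, and running through them generates the list. ∎

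It remains to round the positions of the crossings. Place $p$ equally spaced portals on $\partial Q$. Divide its $m\le V$ crossings into at most $p$ consecutive groups of $\lceil m/p\rceil$ crossings, the last possibly smaller. Slide each group to the last portal preceding its first crossing, keeping a fixed, inverse polynomially small spacing. The total displacement is $O(V\ell_Q/p)$. Given $m$, there are at most $4^p$ outcomes.

By (2), the total cost of this section is $KW\log L/p$. This is at most $\varepsilon W$ when $K_0$ is large enough. We have proved:

**Proposition 9.** For some choice of $\theta_1,\theta_2,a_1,a_2$, there is a solution of length $(1+O(\varepsilon))\mathrm{OPT}$ with the following property. On every cell boundary, the word is as in Lemma 8, and the word and the positions of its crossings belong to a computable list of size $L^K$.

## 7. The algorithm

### Counting matchings

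Call a gap *regular* if the three letters on each side of it together form a factor of $(001122)^\infty$ or its reverse. The words in Proposition 9 have at most $Kp$ irregular gaps.

**Lemma 10.** Let the boundary of a closed disc have $m\ge1$ crossings and $r$ irregular gaps. The matching of these crossings induced by the tours inside the disc belongs to a list that can be computed from the word in time $2^{O(r)}m^{O(1)}$.

*Proof.* In a nested solution no gap is regular, and we list all non-crossing matchings. So let the solution be split.

The strands cut the disc into faces. The *degree* of a face is its number of strands, which equals its number of gaps. We use two facts.

First, no point can be joined to two tours $a,b$ by four internally disjoint paths that leave it in the cyclic order $a,b,a,b$ and otherwise avoid these tours. Otherwise we would obtain two closed curves crossing exactly once. In particular, the colors around a face do not alternate in this way, so they change at most four times.

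Second, at most two faces touch all three tours, since three would give a planar $K_{3,3}$. Call them *trichromatic*.

We claim that all but $O(1)$ faces with only regular gaps have degree 2. Around a white face of this kind, consecutive strands have different colors. By the first fact, it has degree 2 or is trichromatic.

Now take such a face inside the disc of color 1, say. Each of its gaps lies in a factor $0112$ or $2110$. Label each end of each of its strands with the color of the next crossing outside the face. If the two ends of a strand have different labels, the face across it is trichromatic and has a color change at each end. There are $O(1)$ such strands in total.

If our face has none, its strands are labeled alternately 0 and 2. If its degree were at least 4, extending its first and third gaps in both directions would contradict the first fact. This proves the claim.

Mark all irregular gaps and guess $O(1)$ further marks, so that every face of degree other than 2 has a marked gap. The marks divide the crossings into $r+O(1)$ intervals. Join two intervals if some strand joins them.

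This graph is non-crossing. It has no loop, since a loop would enclose an unmarked face of degree 1. It has no cycle, since a cycle would enclose an unmarked face of degree at least 3. So it is one of $2^{O(r+1)}$ non-crossing forests.

Given the forest and the sizes of the intervals, removing leaves one at a time determines the number of strands on each edge. These numbers determine the non-crossing matching. ∎

The *corridor* of a cell is the cell minus the interiors of its four children. As long as a corridor has several boundary components, some face of its drawing touches two of them, and we can cut along a path inside that face. Four cuts give a disc. Each cut is specified by two gaps, and the resulting word has at most $Kp$ irregular gaps.

So by Lemma 10, given the boundary words, we can list $L^K$ candidates for the matching in any cell or corridor.

### Realizing a matching

We use the following result.

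**Theorem (Erickson and Nayyeri [6]).** Consider a plane graph with $N$ vertices and nonnegative edge weights, and $k$ terminal pairs lying on $f$ faces. Non-crossing walks of minimum total length connecting the pairs can be found, if they exist, in time $2^{O(f^2)}N\log k$. The walks may overlap, but do not cross themselves or one another.

For a corridor, form the arrangement of all segments in it that join corners or prescribed crossing points. Attach each crossing point to its hole, or to the outer face, by a pendant edge. Disjoint paths in the corridor can be pulled taut to non-crossing walks in this graph. Conversely, such walks can be perturbed to disjoint paths with arbitrarily little extra length. Since $f\le5$, a given matching can be realized at minimum cost in polynomial time.

A leaf cell contains at most one terminal. If it contains none, use straight segments. Otherwise, as in [2], try each strand of the terminal's color as the one that visits it. Bend around the terminal exactly those other segments that separate it from the ends of this strand. If there is no strand of that color, add a tiny loop through the terminal.

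### The dynamic program

Try all $O(L^2/\varepsilon^2)$ choices of $\theta_1,\theta_2,a_1,a_2$. A *state* of a cell consists of a boundary pattern from Proposition 9 and a matching from Lemma 10.

For each state, store the shortest valid drawing found. A drawing is *valid* if its curves are disjoint, realize the matching, and visit all terminals of the cell with the correct colors. It may contain a closed curve only if this is the sole curve of its color and visits all terminals of that color in the instance.

Leaves are solved as above. For any other cell, try all boundary patterns, all states of the four children and all candidate matchings for the corridor. Realize the corridor, join the five drawings, and keep the result if it is valid.

Validity and the resulting state depend only on the patterns and matchings. So by induction, the entry for the state of the solution in Proposition 9 is no longer than that solution's part of the cell, up to perturbations of total length at most $\varepsilon\,\mathrm{OPT}$.

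The entry with no crossings at the root is therefore a solution of length $(1+O(\varepsilon))\mathrm{OPT}$. We map it back to the original instance as in Section 3.

There are $O(L^2)$ cells and $L^K$ combinations for each. The running time is $L^K=(n/\varepsilon)^{2^{O(1/\varepsilon)}}$. Rescaling $\varepsilon$ proves Theorem 1. ∎
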